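\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{On negative mass made of ordinary matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schwarzschild-de Sitter solution with negative mass has naked singularities. Can they be replaced by ordinary matter, so that the whole space-time is regular? The bubbles proposed so far count the vacuum energy as matter, and rely on a region where the energy density is below that of the vacuum. We show that no such region is needed. For every sufficiently small negative mass we construct a smooth, globally hyperbolic, causally geodesically complete space-time in which two bubbles are separated by an exact piece of negative mass Schwarzschild-de Sitter geometry. This piece contains static observers and the bifurcation sphere of the cosmological horizon. The cosmological constant is the same everywhere, and the matter by itself satisfies the dominant and strong energy conditions. If the vacuum energy is counted as matter, we also obtain complete, spherically symmetric solutions of every negative mass.
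\end{abstract}

\section{Negative mass bubbles}

A star removes the singularity of the Schwarzschild solution by replacing the central region with matter. In an asymptotically flat space-time, the positive energy theorem \cite{pet} forbids reasonable matter from doing this when the mass is negative. With a positive cosmological constant the theorem does not apply, and the question is a real one.

We use the signature $(-+++)$ and units in which $\Lambda=3$. The Schwarzschild-de Sitter metric is
\begin{equation}
ds^2=-V\,dt^2+\frac{dr^2}{V}+r^2d\Omega^2,\qquad V=1-\frac{2M}{r}-r^2 .\label{sds}
\end{equation}
For $M<0$ it has a single horizon, at a radius $r_c>1$. Its maximal extension has two static regions, which meet at the bifurcation sphere $r=r_c$. Each contains a naked singularity, so a regular space-time requires two bubbles. For any metric $g$ we write the Einstein equations as
\begin{equation}
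G[g]+3g=T[g],\label{einstein}
\end{equation}
where $T$ is $8\pi$ times the energy-momentum tensor of the matter alone.

Bellet\^ete and Paranjape \cite{bp} proposed that the singularity can be replaced by a spherical bubble satisfying the dominant energy condition. The proposal was developed for perfect fluids in \cite{mp} and for thin walls in \cite{jpst}. These works impose the energy condition on the total tensor $G=T-3g$. This allows the matter to have negative energy density, as long as the vacuum makes up the deficit.

A different route is suggested by the counterexample of Brendle, Marques and Neves \cite{bmn} to Min-Oo's conjecture. They found metrics on a ball with scalar curvature greater than $6$, whose boundary is a unit sphere of positive mean curvature. Together with their gluing theorem, this gives time-symmetric initial data with non-negative matter density and a negative mass exterior. Their construction was extended to black hole backgrounds in \cite{clm}. Such bubbles cannot be small, by a recent theorem of Zhang and Zhao \cite{zz}. These results concern initial data, and as far as we know it has not been shown that any such bubble can evolve without forming a singularity. The stability theorems for de Sitter space-time do not settle this, because the data contain a thin, dense wall and are not close to de Sitter data in the required norms. We will show the following.

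\begin{theorem}\label{main}
There is $M_0>0$ such that, for every $M\in(-M_0,0)$, the manifold $\mathbb R\times S^3$ carries a smooth metric with these properties.
\begin{enumerate}
\item[(i)] It is globally hyperbolic, and all timelike and null geodesics are complete to the future and to the past.
\item[(ii)] The matter tensor $T$ satisfies the dominant and strong energy conditions everywhere. Outside a time interval whose length tends to zero with $M$, the metric solves the Einstein equations coupled to a collisionless gas of massless particles.
\item[(iii)] It has a time-symmetric Cauchy surface consisting of two balls joined by a band. A space-time neighbourhood of the band is isometric to a neighbourhood of the bifurcation sphere of \eqref{sds} with mass $M$. The surfaces of the balls are round spheres, one in each static region.
\end{enumerate}
\end{theorem}

The new step is a wall that spreads out in time. It takes the data, within the energy conditions, to a state that is close to de Sitter space-time in a strong norm. Under the weaker energy condition of \cite{bp}, a much simpler construction gives every negative mass.

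\begin{theorem}\label{second}
For every $M<0$ and all sufficiently large $R$, there is a smooth, causally geodesically complete, spherically symmetric space-time, invariant under translations of $t$, in which $G$ satisfies the dominant energy condition. It is de Sitter space-time for $r\le R$ and is exactly \eqref{sds} for $r\ge 2R$.
\end{theorem}

\section{Energy conditions}

A symmetric tensor $T$ satisfies the dominant energy condition if $T(u,v)\ge0$ for all future-directed causal vectors $u,v$. It satisfies the strong energy condition if $(T-\frac12 g\tr T)(u,u)\ge0$ for all causal $u$. We say that these hold strictly if the inequalities are strict for non-zero vectors. Both conditions are preserved by convex combinations. The dominant condition for $T$ implies that for $G=T-3g$, so Theorem \ref{main} meets the requirement of \cite{bp} as well.

Three elementary observations explain the form of the theorems. First, the metrics of \cite{bp} have $-g_{tt}=1/g_{rr}=1-2m(r)/r$. It is shown there that the dominant energy condition forces the density $2m'/r^2$ to be non-increasing. Since the density is $3$ outside the bubble, a regular centre gives $M=\frac12\int r^2(2m'/r^2-3)\,dr\ge0$. Hence the singular core of that example cannot be smoothed out within the ansatz and the energy condition.

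Second, consider any smooth static bubble $-N^2dt^2+dx^2+r(x)^2d\Omega^2$ with $N>0$, a regular centre, and $r'=N=\sqrt V$ outside. Put $W=r(rN'-r'N)$. The radial and tangential null energy conditions read $(r'/N)'\le0$ and $W'+N\ge0$. The first gives $r'\ge N$, and then the second gives $(W+r)'\ge0$. But $W+r$ is $0$ at the centre and $3M$ outside. So such a bubble has $M\ge0$.

Third, consider time-symmetric spherical data $dx^2+r(x)^2d\Omega^2$ on a ball, with matter density $\rho\ge0$ and $r'>0$ at the surface. Writing $r'^2=1-2m/r-r^2$, the constraint gives $m'=\rho r^2r'/2$ and $r''=m/r^2-r-\rho r/2$. Move inward from the surface to the first zero of $r'$, where $r''\ge0$ and so $m>0$, or else to the centre, where $m=0$. In either case $M\ge0$.

Thus the bubbles of Theorem \ref{main} cannot be spherical inside, and the wall in Theorem \ref{second} has to extend beyond the horizon.

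To verify the energy conditions we will use a cone of nearly pressureless tensors. Let $\bar g$ be the unit round metric on $S^3$. Split a tensor $T$ on $\mathbb R\times S^3$ into $\rho=T(\partial_t,\partial_t)$, its mixed part $j$ and its spatial part $S$. Define the convex cone
\begin{equation}
\mathcal C=\{\,T:\ |j|\le\rho/10,\ \ |S|\le\rho/10\,\},\label{cone}
\end{equation}
with operator norms taken in $\bar g$. For the metric $-dt^2+\bar g$ and causal vectors $u,v$ with time component $1$, an element of $\mathcal C$ obeys
\[
T(u,v)\ge\rho-2|j|-|S|\ge0.7\rho,\qquad
(T-\tfrac12g\tr T)(u,u)\ge\tfrac12\rho-2|j|-\tfrac32|S|\ge0.15\rho .
\]
By compactness, the non-zero elements of $\mathcal C$ satisfy both conditions strictly for every metric sufficiently close to $-dt^2+\bar g$.

\section{Bubbles of ordinary matter}

We now prove Theorem \ref{main}. The construction depends on a small parameter $\ep>0$, and the constants in $O(\cdot)$ are independent of $\ep$.

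\subsection{The interior}

Write $\bar g=dx^2+\cos^2x\,d\Omega^2$. Let $B$ be the hemisphere $x\le0$, and let $y$ denote a point of $S^2$. We will find metrics $\gamma_\ep$ on $S^3$, smooth in $\ep$ and with $\gamma_0=\bar g$, such that
\begin{equation}
\begin{gathered}
\operatorname{Scal}(\gamma_\ep)=6+2\kappa\ep^2+O(\ep^3)\ \text{ on }B,\\
\gamma_\ep|_{T\partial B}=d\Omega^2,\qquad \mathrm{II}=\ep\,\sigma(y)\,d\Omega^2+O(\ep^2).
\end{gathered}\label{interior}
\end{equation}
Here $\kappa>0$ is a constant, $\sigma>0$ is a function, and $\mathrm{II}$ is the second fundamental form of $\partial B$ for the outward normal.

The family in \cite{bmn} has these properties, except that its $\mathrm{II}$ has a traceless part at first order. This part would produce stresses in the wall which the density need not dominate. We repeat the argument of \cite{bmn} and then remove the traceless part. Deformations to an umbilic boundary are studied in general in \cite{bh}, but we need one that is smooth in $\ep$.

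Expand $\operatorname{Scal}(\bar g+h)=6+Lh+Q(h)+\cdots$, where $Q$ is quadratic and
\[
Lh=\operatorname{div}\operatorname{div}h-\Delta\tr h-2\tr h .
\]
The function $N=-\sin x$ satisfies $\nabla^2N=-N\bar g$, and integration by parts gives
\begin{equation}
\int_BN\,Lh=-\int_{\partial B}\tr_{\partial B}h .\label{parts}
\end{equation}
Also $L(u\bar g)=-2(\Delta+3)u$. Since $N$ is the first Dirichlet eigenfunction of $B$, with eigenvalue $3$, the Dirichlet problem for $\Delta+3$ is solvable exactly when the source is orthogonal to $N$.

Suppose that a smooth tensor $h$ satisfies
\begin{equation}
Lh=0,\qquad h|_{T\partial B}=0,\qquad \mathcal E(h):=\int_BN\,Q(h)>0 .\label{hcond}
\end{equation}
Set $2\kappa=\mathcal E(h)/\int_BN$, and solve $2(\Delta+3)u=Q(h)-2\kappa$ with $u=0$ on $\partial B$. Extend $h$ and $u$ smoothly to $S^3$. Then $\gamma_\ep=\bar g+\ep h+\ep^2u\bar g$ has the first two properties in \eqref{interior}. It remains to choose $h$ so that the first variation of $\mathrm{II}$ is $\sigma\,d\Omega^2$ with $\sigma>0$.

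Following \cite{bmn}, put $\xi=\cos\theta$ on $S^2$ and
\[
\eta=-1-c_0+\xi^2+\tfrac13\xi^4+\tfrac15\xi^6,\qquad
\sigma_0=-\tfrac12(\Delta\eta+2\eta)=4\xi^6+c_0 .
\]
For $c_0=0$ we have
\[
\int_{S^2}\big(|\nabla\eta|^2-2\eta^2\big)=2\int_{S^2}\sigma_0\eta
=32\pi\left(-\tfrac17+\tfrac19+\tfrac1{33}+\tfrac1{65}\right)>0 .
\]
Fix $c_0>0$ so small that this integral is still positive.

Let $X$ be a vector field equal to $\eta(y)\partial_x$ near the equator, and let $h_0=\mathcal L_X\bar g$. Pulling $\bar g$ back by the flow of $X$ gives metrics $\bar g+\ep h_0+\ep^2h_2+\cdots$ of scalar curvature $6$. Hence $Lh_0=0$ and $Q(h_0)=-Lh_2$. The flow takes $\partial B$ to the graph $x=\ep\eta$, whose induced metric is $\cos^2(\ep\eta)\,d\Omega^2+\ep^2d\eta^2$. Therefore $h_0|_{T\partial B}=0$, and \eqref{parts} gives
\[
\mathcal E(h_0)=\int_{\partial B}\tr_{\partial B}h_2=\int_{S^2}\big(|\nabla\eta|^2-2\eta^2\big)>0 .
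\]
The first variation of $\mathrm{II}$ is that of the graph, namely $-\nabla^2\eta-\eta\,d\Omega^2=\sigma_0\,d\Omega^2+A$, with $A$ traceless.

To remove $A$, let $\vartheta$ be a smooth function supported in $[-1,1]$ and equal to $1$ near $0$. For small $\lambda>0$ put
\[
h_\lambda=-2x\,\vartheta(x/\lambda)\,A(y).
\]
This tensor vanishes on $\partial B$ and contributes $-A$ to the variation of $\mathrm{II}$. It is traceless and tangent to the spheres of constant $x$, so
\[
Lh_\lambda=-\frac{2x\,\vartheta(x/\lambda)}{\cos^4x}\operatorname{div}_{S^2}\operatorname{div}_{S^2}A=O(\lambda).
\]
By \eqref{parts} we can solve $2(\Delta+3)u_\lambda=Lh_\lambda$, with $u_\lambda=0$ on $\partial B$ and $u_\lambda$ orthogonal to $N$. Elliptic estimates give $u_\lambda=O(\lambda)$ in $W^{2,4}$, and hence in $C^1$.

Let $e=h_\lambda+u_\lambda\bar g$ and $h=h_0+e$. Then $Lh=0$ and $h|_{T\partial B}=0$. The variation of $\mathrm{II}$ is $\sigma\,d\Omega^2$ with $\sigma=\sigma_0+\frac12\partial_xu_\lambda$, which is positive for small $\lambda$. The support of $h_\lambda$ has volume $O(\lambda)$, and on it
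\[
N=O(\lambda),\qquad h_\lambda=O(\lambda),\qquad \nabla h_\lambda=O(1),\qquad \nabla^2h_\lambda=O(1/\lambda).
\]
It follows that $\sup|e|$, $\int|\nabla e|^2$ and $\int N|\nabla^2e|$ all tend to zero with $\lambda$. Since $Q(h)$ is a sum of contractions of $h\nabla^2h$, $\nabla h\nabla h$ and $hh$, we get $\mathcal E(h)\to\mathcal E(h_0)>0$. Fixing $\lambda$ small establishes \eqref{hcond}, and with it \eqref{interior}.

\subsection{The space-times on the two sides of the wall}

Set
\begin{equation}
a=\tfrac12\min\sigma,\qquad s(y)=\sigma(y)-a>0,\qquad M=-\tfrac12a^2\ep^2 .
\end{equation}
As $\ep$ varies, $M$ takes all small negative values. We work in the time interval $|t|\le2t_1$, where $t_1=\ep^\alpha$ and $\alpha\in(0,1)$ will be fixed in Section \ref{late}.

For the exterior we use Novikov coordinates. Let $r_0(x)$ solve $r_0''=M/r_0^2-r_0$ with $r_0(0)=r_c$ and $r_0'(0)=0$, so that $r_0'^2=V(r_0)$. Let $r(t,r_0)$ solve $\ddot r=r-M/r^2$ with $r=r_0$ and $\dot r=0$ at $t=0$. Near its bifurcation sphere $t=x=0$, the metric \eqref{sds} is
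\begin{equation}
g_S=-dt^2+\Big(\frac{\partial r}{\partial r_0}\Big)^2dx^2+r^2d\Omega^2 .
\end{equation}
This is smooth in $\ep$, and at $\ep=0$ it is $g_{dS}=-dt^2+\cosh^2t\,\bar g$. The equation $r_0'(-\ell)=a\ep$ defines a smooth function $\ell=a\ep+O(\ep^2)$. Since $V(1)=a^2\ep^2$, we have $r_0(\pm\ell)=1$.

We move $\gamma_\ep$ by diffeomorphisms, smooth in $\ep$ and equal to the identity at $\ep=0$, so that $B$ becomes $\{x\le-\ell\}$ and $(x,y)$ are Gaussian normal coordinates near its boundary. Let $z=-x-\ell$ be the depth into the ball. By \eqref{interior}, $\gamma_\ep$ agrees with the spatial part of $g_S$ at $t=z=0$. There the $z$-derivative of their difference is $-2\ep s\,d\Omega^2+O(\ep^2)$.

Next we extend $\gamma_\ep$ to a metric $-dt^2+\gamma_{\ep,t}$, even in $t$. For such a metric, with $\gamma=\gamma_{\ep,t}$, the spatial stress is $S=\frac12(\ddot\gamma-\gamma\tr\ddot\gamma)$ plus terms without $\ddot\gamma$. The equation $S=0$ can therefore be solved for $\ddot\gamma$, and it determines all Taylor coefficients in $t$ as smooth functions of position and $\ep$. At $\ep=0$ they are those of $\cosh^2t\,\bar g$. Borel's lemma, applied to the difference divided by $\ep$, gives a smooth family which equals $g_{dS}$ at $\ep=0$ and whose stress vanishes to infinite order at $t=0$.

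At $t=0$ we have $j=0$ and $\rho=\frac12(\operatorname{Scal}(\gamma_\ep)-6)$. The Bianchi identity then shows that $j$ and $\partial_t(\rho\sqrt{\det\gamma})$ also vanish to infinite order. Since $T=0$ at $\ep=0$, we conclude that on the ball, for every $n$,
\begin{equation}
T=\big(\kappa\ep^2+O(\ep^3)\big)\sqrt{\frac{\det\gamma_{\ep,0}}{\det\gamma_{\ep,t}}}\;dt^2+O(\ep|t|^n).\label{dust}
\end{equation}
Taking $n>1/\alpha$, the last term is $o(\ep^2)$ for $|t|\le4t_1$.

Let $g_-$ be the pull-back of this metric by the map
\[
(t,z,y)\mapsto\big(t+\ep szt,\ z+\tfrac12\ep st^2,\ y\big),
\]
where $s$ is multiplied by a fixed non-negative cut-off in $z$, equal to $1$ near $z=0$. This map is $O(\ep)$-close to the identity, commutes with time reversal, and takes $z\ge0$ into itself. By \eqref{dust}, $T[g_-]$ is a non-zero element of $\mathcal C$ for $z\ge0$ and $|t|\le2t_1$. To first order in $(t,z)$, the pull-back adds $-2\ep sz\,dt^2$ to the metric, the $dt\,dz$ terms cancelling. Altogether,
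\begin{equation}
g_--g_S=-2\ep sz\,(dt^2+d\Omega^2)+\ep E_- ,\label{diff}
\end{equation}
where $E_-$ is smooth in $(t,z,y,\ep)$, vanishes at $t=z=0$, and has first derivatives $O(\ep)$ there.

The reflection $x\to-x$ defines the second bubble $g_+$ and the tensor $E_+$. We write $z_\pm=\pm x-\ell$ for the depths into the two balls.

\subsection{The wall}

Let $\beta$ be a smooth even function of integral $1$, positive on $(-1,1)$, zero elsewhere, and non-decreasing on $[-1,0]$. Let $\Phi''=\beta$, with $\Phi(\zeta)=0$ for $\zeta\le-1$. Then $\Phi(\zeta)-\zeta=\Phi(-\zeta)$, and monotonicity gives
\begin{equation}
0\le\Phi(-|\zeta|)\le\Phi'(-|\zeta|)\le\beta(\zeta).\label{edge}
\end{equation}
Let $\chi$ be a smooth function equal to $0$ for $\zeta\le-\frac12$ and to $1$ for $\zeta\ge\frac12$. We give the wall the growing half-width
\[
w(t)=c\sqrt{\ell^2+t^2},\qquad c=\tfrac1{20},
\]
which satisfies $|\dot w|\le c$ and $|w\ddot w|\le c^2$. With $F(t,z)=w\,\Phi(z/w)$, define
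\begin{equation}
g=g_S+\sum_\pm\Big[-2\ep s\,F(t,z_\pm)\,(dt^2+d\Omega^2)+\ep\,\chi(z_\pm/w)\,E_\pm\Big].\label{glued}
\end{equation}
If $z_\pm\ge w$, then $z_\mp\le-w$, and \eqref{diff} shows that $g=g_\pm$. So $g$ extends to a smooth, time-symmetric metric on $[-2t_1,2t_1]\times S^3$. It equals $g_S$ for $|x|\le\ell-w(t)$. This gives part (iii) of the theorem, with the band $|x|\le\ell/2$.

We claim that $T[g]\in\mathcal C$ everywhere when $\ep$ is small. Fix a point, and choose a reference metric $g_*$ there: $g_+$ if $z_+\ge0$, $g_-$ if $z_-\ge0$, and $g_S$ otherwise. In every case $T[g_*]\in\mathcal C$ at that point. Nearby, $g=g_*+P_++P_-$. Here $P_\pm$ is the bracket in \eqref{glued}, with $(F,\chi)$ replaced by $(F-z_\pm,\chi-1)$ if $g_*=g_\pm$.

Consider one of these terms, and drop the subscript. Let $\zeta=z/w$. If $|\zeta|\ge1$, then $P$ and its derivatives vanish at the point. Otherwise $t$, $x$ and $\ep$ are all $O(w)$, and $w\to0$ as $\ep\to0$. The function that replaces $F$ has the value $w\Phi(-|\zeta|)$. By \eqref{edge}, it and its first derivatives are $O(\beta(\zeta))$. Its second derivatives are those of $F$, and they satisfy
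\begin{equation}
F_{zz}=\frac{\beta}{w},\qquad |F_{tz}|=\frac{|\dot w\zeta|\,\beta}{w}\le\frac{c\beta}{w},\qquad
|F_{tt}|=\Big|\frac{\dot w^2\zeta^2\beta}{w}+\ddot w\,(\Phi-\zeta\Phi')\Big|\le\frac{3c^2\beta}{w}.\label{hess}
\end{equation}
The last bound uses \eqref{edge} and the fact that $\Phi-\zeta\Phi'$ is even.

The term containing $E$ contributes only where $|\zeta|\le\frac12$, and there $\beta$ is bounded below. We have $E=O(w^2)$, $\partial E=O(w)$ and $\partial^2E=O(1)$, while the $n$-th derivatives of $\chi(z/w)$ are $O(w^{-n})$. It follows that $P$, $\partial P$ and $\partial^2P$ are all $O(\ep\beta)$, apart from the terms containing the three derivatives in \eqref{hess}. In particular, the errors are bounded by a multiple of $\beta$ right up to the edges of the wall.

The tensor $T[g]$ is linear in $\partial^2g$, with coefficients depending smoothly on $g$, plus a smooth function of $g$ and $\partial g$. The reference metrics are uniformly bounded in $C^2$. Inside the wall, $g$ differs from $-dt^2+dx^2+d\Omega^2$ by $O(w)$. So, up to errors $O(\ep\beta)$, each $P$ contributes the flat space linearized Einstein tensor, with $y$ treated as a parameter. For a perturbation $-2\phi(t,x)\,(dt^2+d\Omega^2)$ this is
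\[
2\phi_{xx}\,dt^2+4\phi_{tx}\,dt\,dx+2\phi_{tt}\,dx^2+\phi_{tt}\,d\Omega^2 .
\]
Taking $\phi=\ep sF$ and using \eqref{hess}, we obtain
\begin{equation}
T[g]=T[g_*]+\sum_\pm\frac{2\ep s\,\beta(z_\pm/w)}{w}\Big[dt^2+Y_\pm+O(w)\Big].\label{wall}
\end{equation}
Here $Y_\pm$ has no $dt^2$ component, its mixed part is at most $c$, and its spatial part is at most $3c^2$. Since $c=1/20$, each bracket lies in $\mathcal C$ for small $\ep$. The cone is convex, which proves the claim. As $g$ is uniformly close to $-dt^2+\bar g$, both energy conditions hold.

Notice that \eqref{wall} remains valid after the two walls overlap. At $t=t_1$ we have $w>2\ell$, so $\beta(z_\pm/w)>0$ throughout $|x|\le\ell$. Elsewhere $T[g_*]\ne0$. Thus $T[g]$ is nowhere zero on the slice $\Sigma=\{t=t_1\}$, and the energy conditions hold strictly there.

\subsection{Late times}\label{late}

We use the stability of de Sitter space-time for the massless Einstein-Vlasov system, due to Joudioux, Thaller and Valiente Kroon \cite[Introduction and Theorem 7.1]{jtv}, in the following form.

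\begin{quote}
There is an integer $k$ with this property. Let $(\gamma,K,f)$ be smooth data on $S^3$ that satisfy the constraints with $\Lambda=3$, where the distribution function $f\ge0$ is supported in $1\le|p|\le2$. If the data are sufficiently close to $(\bar g,0,0)$ in $C^k$, then their maximal globally hyperbolic development is future timelike and null geodesically complete.
\end{quote}

In \cite{jtv}, smallness is measured in a Sobolev norm of the data for the conformal field equations. Those data are obtained from $(\gamma,K,f)$ by finitely many differentiations, so closeness in $C^k$ suffices for large $k$.

Choose $\alpha=1/(k+3)$. Near $\Sigma$ the width $w$ is comparable to $\ep^\alpha$, and each derivative of \eqref{glued} costs at most a factor $1/w$. Hence on $\Sigma$ all derivatives of $g-g_{dS}$ up to order $k+2$ are
\[
O\big(\ep^{1-(k+2)\alpha}\big)=O(\ep^\alpha).
\]
Also $t_1\to0$. So, as $\ep\to0$, the induced metric $\gamma$ on $\Sigma$ tends to $\bar g$ in $C^k$. The second fundamental form $K$ tends to zero in $C^k$, as do the components $\rho$ and $j$ of $T[g]$, which we now take with respect to the unit normal of $\Sigma$. By \eqref{cone} we have $\rho>0$ and $|j|\le\rho/8$ for small $\ep$.

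Normalize the energy-momentum tensor of the gas as $\int f\,p\otimes p\;d^3p/|p|$. Choose a smooth $\psi\ge0$, supported in $[1,2]$, with $\int\psi(|p|)\,|p|\,d^3p=1$. Set
\begin{equation}
f=\psi(|p|)\Big(\rho-3\,\frac{j(p)}{|p|}\Big)\ge0 .
\end{equation}
This gas has the same $\rho$ and $j$ as $T[g]$, and its stress is $\frac13\rho\gamma$. Therefore $(\gamma,K,f)$ satisfies the constraints. Since $f$ is linear in $(\rho,j)$, it tends to zero in $C^k$. We now fix $\ep$ small enough for the stability theorem to apply, and call the resulting future complete metric $g_V$.

The tensor $T[g_V]$ satisfies both energy conditions, being a positive superposition of tensors $p\otimes p$ with $p$ null. On $\Sigma$ it satisfies them strictly, because it is traceless and $\rho-2|j|-\rho/3>0$.

It remains to pass smoothly from $g$ to $g_V$. Write both in Gaussian normal coordinates based on $\Sigma$, with time $\tau$. They have the same Cauchy data, so $g_V-g=O(\tau^2)$. We use a logarithmic cut-off, as in \cite{bmn}. Let $\Theta$ be a fixed smooth function of $\log\tau/\log\delta$, with values in $[0,1]$, such that $\Theta=0$ for $\tau\le\delta^2$ and $\Theta=1$ for $\tau\ge\delta$. Then $\tau\dot\Theta$ and $\tau^2\ddot\Theta$ are $O(1/|\log\delta|)$. As $\delta\to0$, uniformly for $0\le\tau\le\delta$,
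\[
T\big[(1-\Theta)g+\Theta g_V\big]=(1-\Theta)\,T[g]\big|_\Sigma+\Theta\,T[g_V]\big|_\Sigma+o(1).
\]
The convex combinations on the right form a compact set on which both conditions hold strictly. They therefore hold for the interpolated metric when $\delta$ is small.

We use $g_V$ for all later times, and the time-reversed construction for $t<0$. The matter is a massless gas outside $|t|\le2t_1$, which completes part (ii).

The resulting space-time consists of a compact slab, on which $t$ is a time function, attached at each end to a globally hyperbolic development along a Cauchy surface. It is therefore globally hyperbolic. Every causal geodesic leaves the slab after a finite affine parameter in each direction, and is then complete by the stability theorem. This proves part (i), and Theorem \ref{main}.

\section{A spherical class of solution}

For Theorem \ref{second} we place the wall beyond the horizon, where $r$ is a time coordinate, and take
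\begin{equation}
ds^2=-\frac{dr^2}{U}+e^{2\nu}U\,dt^2+r^2d\Omega^2,\qquad U=\frac{2m(r)}{r}-1 .
\end{equation}
Where $U>0$, the total density and the pressure along $\partial_t$ are
\[
\varrho=\frac{2m'}{r^2}+\frac{2U\nu'}{r},\qquad p_\parallel=-\frac{2m'}{r^2}.
\]
With $b=e^\nu\sqrt U$, the tangential pressure follows from the Bianchi identity
\begin{equation}
\varrho'+\frac{b'}{b}(\varrho+p_\parallel)+\frac2r(\varrho+p_\perp)=0 .\label{bianchi}
\end{equation}

Fix a smooth non-increasing function $\varphi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\mu=\mu_0\varphi(r/R)$ with $\mu_0>0$, and $q=-r\mu'/2\ge0$. We choose
\[
m(r)=\frac12\int_0^r\tilde r^2(3+\mu-q)\,d\tilde r,\qquad \nu'=\frac{rq}{2U},\qquad \nu(2R)=0 .
\]
For $r\le R$ this is de Sitter space-time with cosmological constant $3+\mu_0$. For $r\ge2R$ it is \eqref{sds}, and an integration by parts gives
\begin{equation}
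M=\frac12\int_0^{2R}r^2(\mu-q)\,dr=-\frac14\int_0^{2R}r^2\mu\,dr .
\end{equation}
Any $M<0$ is thus obtained, with $\mu_0=O(R^{-3})$ as $R\to\infty$ at fixed $M$.

For $R\le r\le2R$ we have $U=r^2(1+O(R^{-2}))>0$, $rb'/b=1+O(R^{-2})$ and $q=O(R^{-3})$. From the definitions and \eqref{bianchi},
\[
\varrho=3+\mu,\qquad \varrho+p_\parallel=q,\qquad \varrho+p_\perp=q\Big(1-\frac{rb'}{2b}\Big).
\]
For large $R$ both pressures lie between $-\varrho$ and $0$, so $G$ satisfies the dominant energy condition.

To obtain the whole space-time, take the region $r\le R$ of the de Sitter hyperboloid, which contains both static patches. Attach the region $r\ge R$ to its future boundary and to its past boundary. In these two regions a causal geodesic, with conserved energy $\mathsf E$ and angular momentum $\mathsf L$, obeys
\[
\dot r^2=e^{-2\nu}\mathsf E^2+U\big(\mathsf L^2/r^2+\iota\big),
\]
where $\iota=0$ for null and $\iota=1$ for timelike geodesics. There $r$ is monotonic and $|\dot r|\le Cr$, so infinity is not reached at a finite affine parameter. A geodesic that stays in $r\le R$ is a de Sitter geodesic, and is also complete. This proves Theorem \ref{second}.

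\section{Conclusion}

Negative mass in de Sitter space-time requires neither negative matter density nor a singularity at any time. In Theorem \ref{main}, two bubbles of nearly pressureless matter enclose a vacuum region whose horizon sphere has area $4\pi r_c^2$, larger than the de Sitter value $12\pi/\Lambda$. The positivity of $\int\sigma_0\eta$ suggests a physical interpretation. The wall is corrugated relative to the interior, and its densest parts lie past the interior horizon, where positive local energy counts as negative Killing energy.

Balasubramanian, de Boer and Minic \cite{bbm} conjectured that an asymptotically de Sitter space-time whose mass exceeds that of de Sitter space, which in their convention corresponds to $M<0$, must contain a cosmological singularity. Theorem \ref{second} gives complete space-times with arbitrary $M<0$ along the whole cylinder at infinity. Any valid form of the conjecture must therefore exclude cores of higher vacuum energy. Theorem \ref{main} shows that a negative mass measured at the horizon does not force a singularity even for ordinary matter.

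The construction has limitations. We have not estimated $M_0$. The exact region in Theorem \ref{main} has size and duration of order $\sqrt{|M|}$, and does not reach infinity. During the short interval in which the walls spread, the matter is defined by Eqn.~\eqref{einstein}, as in \cite{bp}, and not by an equation of state. It would be interesting to know whether a single matter model, or gravitational waves alone, can produce the entire history.

\end{document}
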